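\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\begin{trivlist}\item[]{\it Proof.}}{\hfill$\square$\end{trivlist}}

\def\Rel{{\mathrm{Rel}}}
\def\Nm{{\mathrm{Nm}}}
\def\cM{{\mathcal{M}}}
\def\cP{{\mathcal{P}}}
\def\cF{{\mathcal{F}}}
\def\cZ{{\mathcal{Z}}}
\def\cB{{\mathcal{B}}}
\def\cJ{{\mathcal{J}}}

\begin{document}
\title{Sharp degree bounds for multisymmetric syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Degree bounds are proved for the defining relations of the invariants of $m$ vectors under the pseudo-reflection group $G(n,q)$. In characteristic zero the relations are generated in degree at most $qmn$. This is exact for $m=2$ and asymptotically sharp for every fixed $m$. In any characteristic prime to $q$ they are generated in degree at most $2m(qn-1)$, and this is attained for multisymmetric polynomials when $n$ is a power of the characteristic. In characteristic zero we also obtain the bound $O(qn^{3/2}\sqrt{\log n})$, independent of $m$, and show that for large $m$ the multisymmetric polynomials need relations of degree at least $(1-o(1))n\log n$.
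\end{abstract}

\section{Introduction}\label{sec:intro}

Let $n,q,m$ be positive integers with $qn\geq 2$ and $m\geq 2$, and let $K$ be a field containing a primitive $q$th root of unity. In Sections~\ref{sec:dual}, \ref{sec:anychar} and \ref{subsec:modular} its characteristic may divide $n!$. The group $G(n,q)$ of $n\times n$ monomial matrices with $q$th roots of unity as non-zero entries acts on $V=K^n$, and we study
$$R=K[V^m]^{G(n,q)}.$$
For $q=1$ this is the algebra of multisymmetric polynomials, and for $q=2$ it is the algebra of vector invariants of the Weyl group of type $B_n$. It is multigraded by the degrees in the $m$ vector variables. A minimal multihomogeneous generating system gives a surjection $\varphi:\cF\to R$ from a polynomial ring, and
$$\Rel=\ker(\varphi)/\cF_+\ker(\varphi)$$
is the space of {\it minimal relations}. Write $\beta(n,q,m)$ for its top degree. In characteristic zero $\Rel$ is a polynomial $GL_m$-module.

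Assuming that $n!$ is invertible, Domokos \cite[Theorem 3.2]{domokos} gave a finite presentation of $R$ based on the inequality
\begin{equation}\label{eq:old}
\beta(n,q,m)\leq qn(n+1)-2n+2,
\end{equation}
which he derived from a general theorem of Derksen \cite{derksen}. Over $\mathbb{C}$, Domokos and Pusk\'as \cite{domokos-puskas} proved that $\beta(n,1,m)\geq 2n$ for $m\geq n$, and that $\beta(3,1,m)=6$ for all $m\geq 2$. Since also $\beta(2,1,m)=4$, the value $2n$ was a natural candidate for the general answer. We know of no later improvement of either bound.

We prove the following. Logarithms are natural, and $o(1)$ refers to $n\to\infty$.
\begin{itemize}
\item[(a)] In characteristic zero, $\beta(n,q,m)\leq qmn$ (Theorem~\ref{thm:linear}). Equality holds for $m=2$ (Section~\ref{subsec:two}), and $\beta(n,q,m)=(1-o(1))qmn$ for all fixed $q,m$ (Theorem~\ref{thm:lower}).
\item[(b)] In every characteristic, $\beta(n,q,m)\leq 2m(qn-1)$ (Theorem~\ref{thm:anychar}). Equality holds if $q=1$ and $n$ is a power of the characteristic (Section~\ref{subsec:modular}).
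\item[(c)] In characteristic zero, for all $m$,
$$\beta(n,q,m)\leq q\cdot\min\bigl\{(n+2)^2/3,\ 77\,n^{3/2}\lceil\log 2n\rceil^{1/2}\bigr\}$$
(Theorem~\ref{thm:uniform}). This is smaller than (\ref{eq:old}) whenever $n\geq 4$.
\item[(d)] In characteristic zero, $\beta(n,1,m)\geq (1-o(1))\,mn(1-n^{-1/m})$ uniformly in $m$ (Theorem~\ref{thm:lower}).
\end{itemize}
Thus $2n$ is the right value for two vector variables, but for every $m\geq 3$ it is too small once $n$ is large. By (a) and (d) we have $\beta(n,1,m)\sim mn$ throughout the range $m=o(\log n)$, while $\max_m\beta(n,1,m)\geq(1-o(1))n\log n$. We do not determine the order of this maximum: a gap remains between $n\log n$ and $n^{3/2}\sqrt{\log n}$. The resulting finite presentation of $R$ is Theorem~\ref{thm:presentation}.

The proofs identify the dual of $\Rel$ with a space of polynomial functions on a multiplicative group of power series. By the Weierstrass preparation theorem, such a function is controlled by its values on series that are polynomials of degree one or two in the first variable.

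\section{Relations as functions on a group of power series}\label{sec:dual}

Field extensions do not change the multigraded dimensions of $\Rel$, so we take $K$ algebraically closed. Let $\cM$ be the set of non-constant monomials in $x_1,\ldots,x_m$ of degree divisible by $q$. We often write $x=x_1$ and $y=(x_2,\ldots,x_m)$. Let $A=A(q)$ be the algebra of power series
$$f=f(0)+\sum_{w\in\cM}h_w(f)\,w.$$
Let $A_+$ be its maximal ideal, and $U=1+A_+$. The polynomial ring $\cP=K[h_w\mid w\in\cM]$ is the coordinate ring of both $A_+$ and $U$. We give $h_w$ the degree and multidegree of $w$. The ordinary degree of $F\in\cP$ in the variables $h_w$ is called its {\it height}. Write $F_k\in\cP_k$ for the component of $F$ of height $k$, and $\cP_{\leq n}$ for the space of elements of height at most $n$.

The multiplication of $U$ makes the graded dual $\Lambda$ of $\cP$ a commutative multigraded algebra. It is the ring of multisymmetric functions in infinitely many variables; for $q=1$ the next statement is contained in \cite{vaccarino}.

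\begin{proposition}\label{prop:lambda}
The algebra $\Lambda$ is a polynomial ring, and $R\cong\Lambda/I$, where $I$ is the annihilator of $\cP_{\leq n}$.
\end{proposition}

\begin{proof}
Let $x(i)_j$ be the $j$th coordinate of the $i$th vector, and let $f_{\langle j\rangle}$ arise from $f$ by substituting $x(i)_j$ for $x_i$. For $f\in U$ we have
\begin{equation}\label{eq:cauchy}
\prod_{j=1}^nf_{\langle j\rangle}=\sum h_{w_1}(f)\cdots h_{w_r}(f)\,O_{\{w_1,\ldots,w_r\}}.
\end{equation}
The sum runs over multisets of $r\leq n$ elements of $\cM$, and $O_{\{w_1,\ldots,w_r\}}$ is the $S_n$-orbit sum of $(w_1)_{\langle1\rangle}\cdots(w_r)_{\langle r\rangle}$. These orbit sums form a basis of $R$. Send the basis element of $\Lambda$ dual to $h_{w_1}\cdots h_{w_r}$ to the corresponding orbit sum if $r\leq n$, and to $0$ otherwise. Since the left hand side of (\ref{eq:cauchy}) is multiplicative in $f$, this is an algebra surjection, and its kernel is $I$.

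Every element of $U$ is uniquely a product $\prod_w(1+c_ww)$, and the $c_w$ are multihomogeneous polynomial coordinates on $U$. Every $w\in\cM$ is a power of a unique $v\in\cM$ that is not a proper power in $\cM$. Hence $U$ is the direct product of the groups $1+vK[[v]]$, and $\Lambda$ is the tensor product of the graded duals of their coordinate rings. By (\ref{eq:cauchy}) in one variable, with $n$ large, each factor is the ring of symmetric functions, which is a polynomial ring.
\end{proof}

For $F\in\cP$ without constant term and $f,g\in U$ put
$$\Delta F(f,g)=F(fg)-F(f)-F(g).$$
Call $F$ {\it additive} if $\Delta F=0$. Let $\cZ=\cZ(n,q)$ be the space of those $F$ for which $\Delta F$ has height at most $n$ in $f$, hence also in $g$. Let $\cB=\cB(n,q)$ be its subspace spanned by the additive elements and those of height at most $n$.

\begin{proposition}\label{prop:dual}
In each multidegree, $\cZ/\cB$ is dual to $\Rel$.
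\end{proposition}

\begin{proof}
Lift the chosen generators of $R$ to $\Lambda$, and complete them by multihomogeneous elements $z_i\in I$ to a basis of $\Lambda_+/\Lambda_+^2$. As $\Lambda$ is a polynomial ring, we get $\Lambda=\cF[z_1,z_2,\ldots]$, and $I$ is generated by the $z_i$ and $\ker(\varphi)\subseteq\cF_+^2$. Factoring out $\sum_i\Lambda_+z_i$ shows that
$$\Rel\cong(I\cap\Lambda_+^2)/\Lambda_+I.$$
For $a,b\in\Lambda_+$ we have $\langle ab,F\rangle=\langle a\otimes b,\Delta F\rangle$. So in positive degrees the annihilator of $\Lambda_+I$ is $\cZ$, that of $\Lambda_+^2$ is the space of additive elements, and that of $I\cap\Lambda_+^2$ is $\cB$.
\end{proof}

The group $GL_m$ acts on $\cP$ by $(\gamma F)(f)=F(f\circ\gamma)$, preserving height, $\cZ$ and $\cB$. Its weight spaces are the multihomogeneous components. In characteristic zero, comparing characters gives $\Rel\cong\cZ/\cB$ as $GL_m$-modules.

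For a unit $f\in A$ set
$$\overline F(f)=F(f/f(0))=\sum_kF_k(f)f(0)^{-k}.$$
If $F\in\cZ$ is multihomogeneous, then
\begin{equation}\label{eq:cocycle}
\overline F(fg)=\overline F(f)+\overline F(g)+\frac{P(f,g)}{f(0)^ng(0)^n}.
\end{equation}
Here $P$ is a symmetric polynomial function on $A\times A$, homogeneous of degree $n$ in each argument. It has the multidegree of $F$, constant terms being given multidegree zero. Define
$$\cJ_k=\{H\in\cP_k\mid H(uf)=H(f)\mbox{ for all }u\in U,\ f\in A_+\}.$$

\begin{lemma}\label{lemma:top}
\begin{itemize}
\item[(i)] If $F\in\cZ$ has height $k>n$, then $F_k\in\cJ_k$. Conversely, $\cJ_{n+1}\subseteq\cZ$.
\item[(ii)] A non-zero element of $\cJ_k$ is non-zero at some $f\in A_+$ that is a monic polynomial of degree $q$ in $x$. In particular, its degree in $x$ is at most $qk$ if it is multihomogeneous.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $F$ have height $k\geq1$, and take $u\in U$, $f\in A_+$. Then $\Delta F(1+f,u)$ has height at most $k$ in $f$, and its component of height $k$ is $F_k(uf)-F_k(f)$.

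(ii) The element is non-zero at some $f\in A_+$ with $h_{x^q}(f)\neq0$. By the Weierstrass preparation theorem $f$ is a unit times a monic polynomial of degree $q$ in $x$. By uniqueness, both factors are unchanged when all variables are multiplied by a $q$th root of unity, so they lie in $A$.
\end{proof}

To pass from $q=1$ to general $q$ we use the norm
$$\Nm:A(1)\to A(q),\qquad \Nm(f)=\prod_{\zeta^q=1}f(\zeta x_1,\ldots,\zeta x_m).$$
It is multiplicative, $GL_m$-equivariant and of degree $q$ in $f$. Hence $F\in\cZ(n,q)$ implies $F\circ\Nm\in\cZ(qn,1)$.

\begin{lemma}\label{lemma:slice}
If $F\in\cZ(n,q)$ satisfies $\overline F(\Nm(x-r))=0$ for all units $r\in K[[y]]$, then $F$ has height at most $n$.
\end{lemma}

\begin{proof}
Let $f\in A$ be monic of degree $q$ in $x$, with $f(0)\neq0$. Since $f(x,0)=x^q+f(0)$ has simple non-zero roots, Hensel's lemma gives a root $r\in K[[y]]$ of $f$, and $f=\pm\Nm(x-r)$. Thus $\sum_kF_k(f)f(0)^{-k}=0$. As $f(0)$ can be varied independently of the other coefficients, each $F_k$ vanishes on all monic polynomials of degree $q$ in $A_+$. Now apply Lemma~\ref{lemma:top}.
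\end{proof}

\begin{proposition}\label{prop:norm}
Let $F\in\cZ(n,q)$ be multihomogeneous, of degree greater than $qn$ in $x$. If $F\circ\Nm\in\cB(qn,1)$, then $F\in\cB(n,q)$.
\end{proposition}

\begin{proof}
Write $F\circ\Nm=F'+\Theta$, with both summands of the multidegree of $F$, where $F'$ has height at most $qn$ and $\Theta$ is additive. Let $\Theta'$ be the restriction of $\Theta/q$ to $1+A(q)_+$. The degree of $\Theta$ is divisible by $q$, so $\Theta'\circ\Nm=\Theta$, and $(F-\Theta')\circ\Nm=F'$. Every monomial of $F'$ contains some $h_w$ with $x^2\mid w$, whence $\overline{F'}(x-r)=0$. By Lemma~\ref{lemma:slice}, $F-\Theta'$ has height at most $n$.
\end{proof}

\section{Arbitrary characteristic}\label{sec:anychar}

\begin{theorem}\label{thm:anychar}
Every multihomogeneous minimal relation has degree at most $2qn-2$ in each vector variable. Hence $\beta(n,q,m)\leq 2m(qn-1)$.
\end{theorem}

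\begin{proof}
We must show that $F\in\cB$ whenever $F\in\cZ$ has multidegree $\alpha$ with $\alpha_1\geq2qn-1$. By Proposition~\ref{prop:norm} we may assume $q=1$ and $n\geq2$. The value $F(f)$ depends only on the image of $f$ in $B[[x]]$, where $B=K[[y]]/(y)^{\alpha_2+\cdots+\alpha_m+1}$. We view $B$ as an affine space and define the polynomial function $\psi(\xi)=F(1-\xi x)$ on it.

Let $r\in B^\times$. Since $\alpha_1>n$, both $\overline F(-r)$ and $P(-r,1-x/r)$ vanish. So (\ref{eq:cocycle}) gives
\begin{equation}\label{eq:psi}
\overline F(x-r)=\psi(1/r).
\end{equation}
Next, $P(x-r_1,x-r_2)$ is symmetric in $r_1,r_2$ and homogeneous of degree $2n-\alpha_1\leq1$ in their coefficients. It is therefore a polynomial function of $r_1+r_2$. Applying (\ref{eq:cocycle}) to $(x-r_1)(x-r_2)$ and putting $\xi_i=1/r_i$, we obtain
\begin{equation}\label{eq:pair}
\psi(\xi_1)+\psi(\xi_2)\mbox{ is a regular function of }(\xi_1+\xi_2,\ \xi_1\xi_2)\in B\times B^\times.
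\end{equation}

Let $X_N$ be the affine space of polynomials $f=1+c_1x+\cdots+c_Nx^N$ with $c_i\in B$. We claim that there is a polynomial function $\Theta_N$ on $X_N$ with
$$\Theta_N\Bigl(\prod_{i=1}^N(1-\xi_ix)\Bigr)=\sum_{i=1}^N\psi(\xi_i).$$
Write $f^*\in K[T]$ for the reduction of $T^Nf(1/T)$ modulo $(y)$. By Hensel's lemma, a factorization of $f^*$ into coprime monic factors lifts uniquely to a factorization of $f$, and the corresponding multiplication map is \'etale at that point. Over the open set where $f^*$ has simple roots, $B^N\to X_N$ is thus a Galois covering with group $S_N$, and the formula defines a regular function $\Theta_N$ there.

Suppose that $f^*$ has one double root, which is non-zero, and otherwise simple roots. Then $f$ is the image of a point at which $X_2\times B^{N-2}\to X_N$ is \'etale. The pull-back of $\Theta_N$ is regular at this point by (\ref{eq:pair}), so $\Theta_N$ is regular at $f$. The remaining points of $X_N$ form a set of codimension at least two. This proves the claim.

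The maps $B^N\to X_N$ are dominant, so $\Theta_{N+N'}(fg)=\Theta_N(f)+\Theta_{N'}(g)$. Moreover $\Theta_N(1)=0$, and $\Theta_N$ has multidegree $\alpha$, so it involves only the $c_i$ with $i\leq\alpha_1$. For $f\in U$, define $\Theta(f)$ by evaluating $\Theta_N$, for any $N\geq\alpha_1$, at the truncation of $f/f(0,y)$. This is an additive element of $\cP$ with $\overline\Theta(x-r)=\psi(1/r)$. By (\ref{eq:psi}) and Lemma~\ref{lemma:slice}, $F-\Theta$ has height at most $n$.
\end{proof}

\begin{remark}{\rm
(i) For $q=1$, Fleischmann \cite{fleischmann} proved that $R$ is generated in degree at most $\max\{n,m(n-1)\}$ over any base ring, and that this is sharp when $n$ is a power of the characteristic. Theorem~\ref{thm:anychar} is the counterpart for relations. The general regularity theorem of Symonds \cite{symonds}, applied with the elementary symmetric polynomials of the $m$ vectors as parameters, gives a bound of order $mn^2$. Infinite characteristic free presentations are given in \cite{vaccarino} and \cite[Theorem 5.5]{domokos}.

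(ii) The construction of $\Theta_N$ resembles the trace arguments used around Abel's theorem and its converse; see \cite{griffiths}.}
\end{remark}

\section{A linear bound in characteristic zero}\label{sec:linear}

In this section $K$ has characteristic zero.

\begin{theorem}\label{thm:linear}
If $\lambda$ is a highest weight of $\Rel$, then $\lambda_1+\lambda_2\leq2qn$. Hence $\beta(n,q,m)\leq qmn$.
\end{theorem}

The second assertion follows from the first, because $\lambda_i\leq\lambda_2\leq qn$ for $i\geq2$. A counterexample to the first has $\lambda_1>qn$, so by Proposition~\ref{prop:norm} it suffices to treat $q=1$. We assume $q=1$ for the rest of the section.

Fix a highest weight vector $F\in\cZ\setminus\cB$ of weight $\lambda$, and let $k>n$ be its height. We have $\lambda_2>0$, because $K[V]^{S_n}$ is a polynomial ring. For $r\in K[[y]]$ write $r=r_0+r_+$, where $r_0$ is the constant term. Put $p=k-\lambda_1$. Then
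$$\Phi(r):=\overline F(x-r)=\sum_{s=1}^p\Phi_s(r_+)\,r_0^{-\lambda_1-s},$$
where $\Phi_s(r_+)=\pm F_{\lambda_1+s}(x-r_+)$ is homogeneous of degree $s$ in the coefficients of $r_+$. There is no term with $s=0$, since $\lambda_2>0$. By Lemma~\ref{lemma:top} we have $\Phi_p\neq0$.

We evaluate $F$ on the quadratic polynomials
\begin{equation}\label{eq:quadratic}
f=(x-\sigma)^2-\rho_0^2-\delta=(x-\sigma+\rho)(x-\sigma-\rho),
\end{equation}
where $\sigma\in K[[y]]$, $\delta\in(y)$, $\rho_0\in K^\times$, and $\rho=\rho_0\sqrt{1+\delta/\rho_0^2}$. Since $\rho_+=\sum_{i\geq1}\binom{1/2}{i}\rho_0^{1-2i}\delta^i$, there is a finite expansion
$$\Phi_s(\sigma_+-\rho_+)=\sum_{l,i\geq0}\rho_0^{s-l-2i}\,\Phi_{s,l,i}(\sigma_+,\delta),$$
with $\Phi_{s,l,i}$ homogeneous of degree $l$ in $\sigma_+$ and of degree $i$ in $\delta$. Note that $\Phi_{s,l,i}\neq0$ forces $l\leq s$, and forces $l<s$ if $i\geq1$. Let $c(t,s)$ be the coefficient of $z^t$ in
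$$z^s(1+z)^n(1-z)^{n-\lambda_1-s}.$$

\begin{lemma}\label{lemma:equations}
If $i\geq1$, $2n-\lambda_1<t<l+2i$ and $t\equiv l\pmod2$, then
$$\sum_{s=l+1}^pc(t,s)\,\Phi_{s,l,i}=0.$$
\end{lemma}

\begin{proof}
For $f$ as in (\ref{eq:quadratic}) we have $f(0)=\sigma_0^2-\rho_0^2$, and (\ref{eq:cocycle}) gives
$$f(0)^n\overline F(f)=f(0)^n\bigl(\Phi(\sigma-\rho)+\Phi(\sigma+\rho)\bigr)+P(x-\sigma+\rho,\,x-\sigma-\rho).$$
Expand both sides in descending powers of $\sigma_0$. The left hand side is a polynomial in $\sigma,\rho_0,\delta$ divided by a power of $\sigma_0^2-\rho_0^2$. So no negative power of $\rho_0$ occurs in its expansion. The last term contains no negative power of $\sigma_0$. With $z=\rho_0/\sigma_0$ we have
$$f(0)^n\Phi(\sigma-\rho)=\sum_s\Phi_s(\sigma_+-\rho_+)\,\sigma_0^{2n-\lambda_1-s}(1+z)^n(1-z)^{n-\lambda_1-s},$$
and $f(0)^n\Phi(\sigma+\rho)$ arises from this by changing the sign of $\rho_0$. Hence, for $t>2n-\lambda_1$, the coefficient of $\sigma_0^{2n-\lambda_1-t}$ on the right hand side is
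$$2\sum_{l\equiv t\ (\mathrm{mod}\ 2)}\ \sum_i\rho_0^{t-l-2i}\sum_sc(t,s)\,\Phi_{s,l,i}.$$
Terms with different $(l,i)$ have different bidegrees in $(\sigma_+,\delta)$. Therefore each term with $t-l-2i<0$ vanishes.
\end{proof}

\begin{lemma}\label{lemma:pole}
There are $l,i$ with $\Phi_{p,l,i}\neq0$ and $l+2i\geq\lambda_2+2p$.
\end{lemma}

\begin{proof}
Write $F_k=h_x^aH$ with $H$ not divisible by $h_x$. Both $F_k$ and $h_x$ are highest weight vectors and are invariant under multiplication by $U$, so the same holds for $H$. Its weight $(\lambda_1-a,\lambda_2,\ldots)$ is dominant, whence $a\leq\lambda_1-\lambda_2$.

Now $H$ is non-zero at some $g\in A_+$ with $h_x(g)=0$ and $h_{x^2}(g)\neq0$. By Weierstrass preparation it is non-zero at some $(x-\sigma_+)^2-\delta$. Put $\sigma_0=\rho_0$ in (\ref{eq:quadratic}), so that $f\in A_+$ and $h_x(f)=-2\rho_0$. Then $F_k(f)$ is a polynomial in $\rho_0,\sigma_+,\delta$ in which the lowest power of $\rho_0$ is $\rho_0^a$. On the other hand, $x-\sigma-\rho$ is a unit with constant term $-2\rho_0$, so
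$$F_k(f)=\pm(2\rho_0)^k\,\Phi_p(\sigma_+-\rho_+).$$
Hence some non-zero $\Phi_{p,l,i}$ has $k+p-l-2i=a$. For it, $l+2i=\lambda_1+2p-a\geq\lambda_2+2p$.
\end{proof}

\begin{trivlist}\item[]{\it Proof of Theorem~\ref{thm:linear}.}
Suppose that $\lambda_2>2n-\lambda_1$, so that $\lambda_1>n$. Take $l,i$ from Lemma~\ref{lemma:pole}. As $l\leq p$, we have $i\geq1$, and so $M=p-l\geq1$. For $a=1,\ldots,M$ put
$$t_a=l+2i-2a,\qquad s_a=p+1-a.$$
Then $t_M\geq\lambda_2+2l$, which exceeds $2n-\lambda_1$ and is at least $s_M=l+1$. So Lemma~\ref{lemma:equations} applies to every $t_a$, and the numbers $\nu_a=t_a-s_a$ form a partition $\nu$ with at most $M$ non-zero parts. We show that the matrix $(c(t_a,s_b))$ is invertible. This gives the contradiction $\Phi_{p,l,i}=0$.

Let $E(z)=(1+z)^n(1-z)^{-(k-n)}=\sum_j\eta_jz^j$. Then $c(t,s)$ is the coefficient of $z^t$ in $z^s(1-z)^{p-s}E(z)$. The polynomial $z^s(1-z)^{p-s}$ is $z^s$ plus a linear combination of $z^{s+1},\ldots,z^p$. Column operations therefore give
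$$\det(c(t_a,s_b))=\det(\eta_{t_a-s_b})=\det(\eta_{\nu_a-a+b}).$$
By the Jacobi--Trudi formula and the addition formula for Schur functions \cite[I.3, I.5]{macdonald}, the last determinant equals
$$\sum_{\tau\subseteq\nu}s_\tau(1^{k-n})\,s_{\nu'/\tau'}(1^n)\ \geq\ s_\nu(1^{k-n}).$$
This is positive, because $M\leq p\leq k-n$.
\hfill$\square$\end{trivlist}

The same equations yield two estimates needed in the next section.

\begin{lemma}\label{lemma:height}
We have $k\leq2n-1$ and $|\lambda|\leq(n+2)^2/3$.
\end{lemma}

\begin{proof}
Let $j$ be the largest degree of a monomial in $y$ whose coefficient occurs in $\Phi_p$. If $j=1$, then $|\lambda|=k$, so the highest weight vector $F_k$ is a polynomial in $h_{x_1},\ldots,h_{x_m}$. It is then a multiple of $h_x^k$, contrary to $\lambda_2>0$. Thus $j\geq2$.

Up to a non-zero scalar, $\Phi_{p,p-1,j}$ is the derivative of $\Phi_p$ at $\sigma_+$ in the direction $\delta^j$. It is non-zero, since the powers $\delta^j$ span $(y)^j$. Put $t=p+2j-3$. Then $t\geq p$ and $k>n$, so $c(t,p)>0$. Lemma~\ref{lemma:equations} with $l=p-1$ and $i=j$ now forces $t\leq2n-\lambda_1$, that is,
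$$\lambda_1+p+2j\leq2n+3.$$
In particular, $k=\lambda_1+p\leq2n-1$.

Clearly $|\lambda|\leq\lambda_1+pj$. Also, $\Phi_p$ is a highest weight vector of weight $(\lambda_2,\ldots,\lambda_m)$ for $GL_{m-1}$, lying in a sum of tensor products of $p$ symmetric powers. By Pieri's rule this weight has at most $p$ non-zero parts, so $|\lambda|\leq\lambda_1+p\lambda_1$. With $u=\min\{j,\lambda_1\}\geq1$ we get
$$|\lambda|\leq\lambda_1+u(2n+3-\lambda_1-2u)\leq u(2n+4-3u)\leq(n+2)^2/3.$$
\end{proof}

\section{Bounds independent of the number of vectors}\label{sec:uniform}

We keep the characteristic zero. Then $\exp:A_+\to U$ is an isomorphism of groups. Hence the additive elements of $\cP$ are the functions $\theta\circ\log$ with $\theta\in\cP_1$, and $\cJ_k$ is the common kernel in $\cP_k$ of the commuting operators
$$D_w=\sum_{v\in\cM}h_v\frac{\partial}{\partial h_{vw}}\qquad(w\in\cM).$$

\begin{theorem}\label{thm:uniform}
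For all $m$,
$$\beta(n,q,m)\leq q\cdot\min\bigl\{(n+2)^2/3,\ 77\,n^{3/2}\lceil\log2n\rceil^{1/2}\bigr\}.$$
\end{theorem}

The main step is an inequality for functions on a product set. Let $k\geq2$ and $J=\lceil\log k\rceil$. Consider real functions $\Gamma$ on the set of maps $\{1,\ldots,N\}\to\{1,\ldots,k\}$, with the Euclidean norm and the natural action of $S_N$. For a subset $a\subseteq\{1,\ldots,N\}$ and a map $\tau$ defined on its complement, let $(a\mapsto j,\tau)$ be the extension of $\tau$ with constant value $j$ on $a$. Call $\Gamma$ {\it harmonic} if
$$\sum_{j=1}^k\Gamma(a\mapsto j,\tau)=0\qquad\mbox{for all }a\neq\emptyset\mbox{ and all }\tau.$$
The harmonic functions form an $S_N$-module.

\begin{lemma}\label{lemma:harmonic}
Let $\Gamma\neq0$ be harmonic. Suppose that every irreducible constituent of the $S_N$-module it generates is labelled by a partition with first part at most $k$. Then $N\leq26k\sqrt{Jk}$.
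\end{lemma}

\begin{proof}
Let $\Pi_a$ be the orthogonal projection that averages over the permutations of $a$, and put $\Sigma_r=\sum_{|a|=r}\|\Pi_a\Gamma\|^2$. For $|a|=r$ and $c\notin a$ we have
$$\Pi_{a\cup\{c\}}=\frac1{r+1}\,\Pi_a\Bigl(1+\sum_{i\in a}(i\ c)\Bigr)\Pi_a.$$
For fixed $i$, the sum $\sum_{c\neq i}(i\ c)$ is conjugate to a Jucys--Murphy element. Its eigenvalues on an irreducible module are contents of boxes of the Young diagram \cite{okounkov-vershik}, so in our module they are less than $k$. The transpositions inside $a$ fix $\Pi_a\Gamma$. It follows that
$$\sum_{c\notin a}\|\Pi_{a\cup\{c\}}\Gamma\|^2\leq\frac{N+rk}{r+1}\,\|\Pi_a\Gamma\|^2.$$
Summing over $a$ gives $(r+1)^2\Sigma_{r+1}\leq(N+rk)\Sigma_r$, and hence
\begin{equation}\label{eq:sigma}
\Sigma_r\leq\frac{(N+rk)^r}{r!^2}\,\|\Gamma\|^2.
\end{equation}

Put $b=\lfloor N/k\rfloor$. If $b<J$, then $N<Jk$ and we are done. Otherwise let $r=sJ$ be the largest multiple of $J$ with $r\leq b$. Then $N<2rk$.

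Fix $a$ with $|a|=r$, and fix $\tau$. Define a linear functional $L$ on forms of degree $r$ in $z_1,\ldots,z_k$ by
$$L\Bigl(\prod_{i\in a}z_{\omega(i)}\Bigr)=(\Pi_a\Gamma)(\omega,\tau)\qquad(\omega:a\to\{1,\ldots,k\}).$$
Since $\Pi_a\Gamma$ is harmonic, $L$ vanishes on the degree $r$ part of the ideal generated by the power sums. Modulo this ideal we have $\prod_l(1-Xz_l^J)\equiv1$, and so
$$z_j^{\,r}\equiv(-1)^s\sum_T\prod_{l\in T}z_l^J,$$
where $T$ runs over the $s$-element subsets of $\{1,\ldots,k\}\setminus\{j\}$. There are at most $k^s$ summands, and each arises from $r!/J!^s$ maps $\omega$. The Cauchy--Schwarz inequality gives
$$\Gamma(a\mapsto j,\tau)^2=L(z_j^{\,r})^2\leq\frac{k^sJ!^s}{r!}\sum_\omega(\Pi_a\Gamma)(\omega,\tau)^2.$$

Sum this over $a$, $\tau$ and $j$. On the left, the square of the value of $\Gamma$ at a map with fibres of sizes $b_1,\ldots,b_k$ is counted $\sum_j\binom{b_j}r$ times. By convexity this is at least $k\binom br\geq k$. Thus $\|\Gamma\|^2\leq k^sJ!^s\Sigma_r/r!$. Now use (\ref{eq:sigma}) together with $k^s\leq e^r$, $J!^s\leq J^r$ and $r!\geq(r/e)^r$:
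$$1\leq\frac{e^rJ^r(3rk)^r}{r!^3}\leq\Bigl(\frac{3e^4Jk}{r^2}\Bigr)^r.$$
So $r\leq13\sqrt{Jk}$, and $N<2rk\leq26k\sqrt{Jk}$.
\end{proof}

\begin{proposition}\label{prop:invariants}
Let $q=1$ and $k\geq2$. A non-zero homogeneous element of $\cJ_k$ has degree $d\leq27k\sqrt{Jk}$.
\end{proposition}

\begin{proof}
The element stays in $\cJ_k$ when further variables are adjoined, so we may assume $m\geq d$. Polarization then gives a non-zero $H\in\cJ_k$ that is multilinear in $x_1,\ldots,x_d$. The operators $D_w$ are defined over $\mathbb{Q}$, so we may take the coefficients of $H$ rational. By Lemma~\ref{lemma:top}(ii), all highest weights of $\cJ_k$ have first part at most $k$. By Schur--Weyl duality the same holds for the partitions occurring in the $S_d$-module generated by $H$.

The monomials of $H$ correspond to the partitions of $\{1,\ldots,d\}$ into $k$ blocks. Put $N=d-k$. After renumbering, some partition with non-zero coefficient has $N+1,\ldots,N+k$ in different blocks. For $\omega:\{1,\ldots,N\}\to\{1,\ldots,k\}$, let $\Gamma(\omega)$ be the coefficient in $H$ of the partition with blocks $\omega^{-1}(j)\cup\{N+j\}$. Then $\Gamma\neq0$. The equations $D_wH=0$ for $w=\prod_{i\in a}x_i$ show that $\Gamma$ is harmonic. The map $H\mapsto\Gamma$ is $S_N$-equivariant, so by the branching rule Lemma~\ref{lemma:harmonic} applies.
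\end{proof}

\begin{trivlist}\item[]{\it Proof of Theorem~\ref{thm:uniform}.}
First let $q=1$, and take $F$ as in Section~\ref{sec:linear}. The first bound is Lemma~\ref{lemma:height}. For the second, apply Proposition~\ref{prop:invariants} to $F_k\in\cJ_k$, noting that $k<2n$ and $27\cdot2^{3/2}<77$.

For general $q$, let $F\in\cZ(n,q)$ be homogeneous of degree $qd$, where $d$ exceeds the minimum in the theorem. Then $d\geq n+2$. Let $A'$ be the power series ring with one variable for each monomial of degree $q$, and let $\pi:A'\to A$ be the natural surjection. Its kernel is the Veronese ideal, which is generated by quadrics. The function $F\circ\pi$ lies in $\cZ(n,1)$ and has degree $d$. By the case $q=1$ (trivial if $n=1$), we have $F\circ\pi=F'+\theta\circ\log$, where $F'$ has height at most $n$ and $\theta$ is linear of degree $d$.

Comparing components of height $n+1$ shows that $\theta(f^{n+1})$ depends only on $\pi(f)$, for $f\in A'_+$. By polarization, $\theta(f_0\cdots f_n)=0$ whenever all $f_i\in A'_+$ and $f_0\in\ker(\pi)$. Since $d\geq n+2$, such products span the degree $d$ part of $\ker(\pi)$. So $\theta=\theta_0\circ\pi$ for a linear $\theta_0$, and $F-\theta_0\circ\log$ has height at most $n$. Thus $F\in\cB$.
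\hfill$\square$\end{trivlist}

\section{Finite presentation}\label{sec:finite}

Assume that $n!$ is invertible in $K$. For $w\in\cM$ let $[w]=\sum_jw_{\langle j\rangle}$, and let $T_w$ be an indeterminate. Put
$$\Psi(w_1,\ldots,w_{n+1})=\sum_{\pi\in S_{n+1}}\mathrm{sign}(\pi)\prod_{c}T_{\prod_{i\in c}w_i},$$
where $c$ runs over the cycles of $\pi$. By \cite[Theorem 2.5]{domokos}, the $[w]$ with $\deg(w)\leq qn$ minimally generate $R$, and the elements $\Psi(w_1,\ldots,w_{n+1})$ generate the kernel of the map $K[T_w\mid w\in\cM]\to R$, $T_w\mapsto[w]$.

\begin{theorem}\label{thm:presentation}
Let $d=2m(qn-1)$, or, if $K$ has characteristic zero, let
$$d=q\cdot\min\bigl\{mn,\ (n+2)^2/3,\ 77\,n^{3/2}\lceil\log2n\rceil^{1/2}\bigr\}.$$
Then $R$ is presented by the generators $T_w$ with $\deg(w)\leq d$ and the relations $\Psi(w_1,\ldots,w_{n+1})$ with $\deg(w_1\cdots w_{n+1})\leq d$.
\end{theorem}

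\begin{proof}
We argue as in \cite[Lemma 3.3]{domokos}. The relations among these $T_w$ are generated by the minimal relations together with one relation of degree $\deg(w)$ for each redundant $T_w$. All of these have degree at most $d$, by Theorems~\ref{thm:anychar}, \ref{thm:linear} and \ref{thm:uniform}. Hence they lie in the ideal generated by the $\Psi$ of degree at most $d$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

In this section $K$ has characteristic zero.

\begin{theorem}\label{thm:lower}
As $n\to\infty$, the following hold.
\begin{itemize}
\item[(i)] For fixed $q$ and $m$, $\ \beta(n,q,m)\geq(1-o(1))\,qmn$.
\item[(ii)] Uniformly in $m\geq2$, $\ \beta(n,1,m)\geq(1-o(1))\,mn(1-n^{-1/m})$.
\end{itemize}
\end{theorem}

Let $q\,d(k)$ be the top degree of $\cJ_k$. It is finite by Lemma~\ref{lemma:top}(ii).

\begin{lemma}\label{lemma:source}
If $d(n+1)>n+1$, then $\beta(n,q,m)\geq q\,d(n+1)$.
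\end{lemma}

\begin{proof}
We have $\cJ_{n+1}\subseteq\cZ$. A non-zero additive element $\theta\circ\log$ of degree $qd$ has height exactly $d$. So for $d>n+1$, the space $\cB$ contains no element of degree $qd$ and height $n+1$.
\end{proof}

Let $a_j$ be the number of monomials of degree $qj$ in $m$ variables. For $0<t<1$ put
$$\kappa_j=\frac{a_{j+1}t^j}{1-t^j},\qquad Q(t)=\prod_{j\geq1}(1-t^j)^{a_j-a_{j+1}},\qquad\mu=\frac{tQ'(t)}{Q(t)},\qquad v=t\,\frac{d\mu}{dt}.$$

\begin{proposition}\label{prop:count}
Choose $t$ so that $\sum_{j\geq1}\kappa_j=k$. Then
$$d(k)\geq k+\mu-\sqrt{2a_1v\log(k+1)}.$$
\end{proposition}

\begin{proof}
We divide all degrees by $q$, and use a Golod--Shafarevich type estimate \cite{golod-shafarevich} for Hilbert series $H(\,\cdot\,;t)$ at the real point $t$. If an operator on a graded space $M$ with $H(M;t)<\infty$ lowers degrees by $j$, then its kernel has Hilbert series at least $(1-t^j)H(M;t)$. Apply this successively to the commuting operators $D_w$. In each degree only finitely many of them are non-zero, so dominated convergence gives
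$$H(\cJ_k;t)\geq H(\cP_k;t)\prod_{j\geq1}(1-t^j)^{a_j}.$$

To each finite multiset $M$ of elements of $\cM$ of degree at least $2q$, assign the weight $\prod_{w\in M}t^{\deg(w)/q-1}$. The total weight is $\prod_{j\geq1}(1-t^j)^{-a_{j+1}}$, and the weighted mean of $|M|$ is $\sum_j\kappa_j=k$. By Markov's inequality, the multisets with $|M|\leq k$ carry at least the fraction $1/(k+1)$ of the total weight. Each of them gives a monomial $h_{x^q}^{k-|M|}\prod_{w\in M}h_w$ of $\cP_k$. Hence
$$t^{-k}H(\cJ_k;t)\geq Q(t)/(k+1).$$

In the other direction, by Lemma~\ref{lemma:top}(ii) an element of $\cJ_k$ is determined by its restriction to the series involving only $x^q$ and monomials not divisible by $x^q$. There are $a_1$ such monomials of degree $q$, and $a_{j+1}-a_j$ of degree $q(j+1)$ for $j\geq1$. Write $Q(t)=\sum_iQ_it^i$. The component of $\cJ_k$ of degree $k+i$ then has dimension at most $(k+1)^{a_1-1}Q_i$. So for every $\epsilon>0$,
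$$(k+1)^{-a_1}Q(t)\leq\sum_{i\leq d(k)-k}Q_it^i\leq e^{\epsilon(d(k)-k)}Q(te^{-\epsilon}).$$
The series $\log Q$ has non-negative coefficients, and $e^{-z}\leq1-z+z^2/2$ for $z\geq0$. Therefore $\log Q(te^{-\epsilon})\leq\log Q(t)-\epsilon\mu+\epsilon^2v/2$. We obtain
$$d(k)\geq k+\mu-\frac{\epsilon v}2-\frac{a_1\log(k+1)}\epsilon,$$
and it remains to choose the best $\epsilon$.
\end{proof}

\begin{trivlist}\item[]{\it Proof of Theorem~\ref{thm:lower}.}
Put $k=n+1$, take $t$ as in Proposition~\ref{prop:count}, and set $u=1/(1-t)$. Since $a_{j+1}\geq\binom{m+j-1}j$, we have $k\geq u^m-1$. Hence
\begin{equation}\label{eq:u}
u^m\leq k+1,\qquad\kappa_j\leq a_{j+1}u\leq a_{j+1}\sqrt{k+1}.
\end{equation}
Moreover $j/(1-t^j)\leq j+u$, so
\begin{equation}\label{eq:muv}
\mu=\sum_{j\geq1}j\Bigl(1-\frac{a_j}{a_{j+1}}\Bigr)\kappa_j,\qquad v\leq\sum_{j\geq1}(a_{j+1}-a_j)(j+u)^2t^j.
\end{equation}

(i) Here $a_j$ is a fixed polynomial in $j$ of degree $m-1$, so $j(1-a_j/a_{j+1})\to m-1$ as $j\to\infty$. By (\ref{eq:u}), each individual $\kappa_j$ is $o(k)$. Thus $\mu=(m-1+o(1))k$. Also $v=O(u^{m+1})=O(k^{3/2})$. Proposition~\ref{prop:count} gives $d(k)\geq(m-o(1))k$, and Lemma~\ref{lemma:source} applies.

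(ii) The case $m=2$ follows from (i). Let $3\leq m\leq\log^2k$. Now $(j+1)a_{j+1}=(m+j)a_j$ and $\sum_{j\geq0}a_jt^j=u^m$. Using $(1-t^j)/(1-t^{j+1})\geq j/(j+1)$, we find
$$k+\mu=m\sum_{j\geq1}\frac{a_jt^j}{1-t^j}\geq mt\sum_{j\geq1}\frac j{j+1}\,\kappa_j=(1-o(1))\,mtk.$$
The last step holds because $\kappa_j\leq m^{j+1}\sqrt{k+1}=o(k)$ for each fixed $j$. From (\ref{eq:muv}) and $j+u\leq u(j+1)$ we get
$$v\leq(m-1)u\sum_ja_j(j+u)t^j\leq m^2u^{m+2}\leq m^2(k+1)^{5/3}.$$
So the square root in Proposition~\ref{prop:count} is $o(k)$.

Finally $k\leq u\sum_ja_{j+1}t^j\leq mu^{m+1}$, that is,
$$t\geq1-k^{-c/m},\qquad\mbox{where }c=\frac m{m+1}\Bigl(1-\frac{\log m}{\log k}\Bigr).$$
If $m\leq\sqrt{\log k}$, this gives $t=1-o(1)$. Otherwise $c=1-o(1)$, and $1-k^{-c/m}\geq c(1-k^{-1/m})$ by concavity. In both cases
\begin{equation}\label{eq:dk}
d(k)\geq(1-o(1))\,mk(1-k^{-1/m}).
\end{equation}
The function $m(1-k^{-1/m})$ is at most $\log k$, and equals $(1-o(1))\log k$ at $m=\lfloor\log^2k\rfloor$. As $d(k)$ is non-decreasing in $m$, (\ref{eq:dk}) extends to all larger $m$. Now apply Lemma~\ref{lemma:source}.
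\hfill$\square$\end{trivlist}

\section{Examples}\label{sec:examples}

Write $\xi_j=x(1)_j$, and let $e_1,\ldots,e_n$ be the elementary symmetric polynomials in $\xi_1^q,\ldots,\xi_n^q$. The first two examples use the following observation.

\begin{lemma}\label{lemma:square}
Let $g$ belong to a minimal multihomogeneous generating system of $R$, and let it have positive degree in the second vector variable. If $g^2\in\sum_ie_iR$, then $\Rel$ is non-zero in the multidegree of $g^2$.
\end{lemma}

\begin{proof}
The $e_i$ are polynomials in the generators that depend on the first vector only, and $g$ is not one of these. So we get a relation in which the square of the variable corresponding to $g$ has coefficient $1$. Such a relation does not lie in $\cF_+\ker(\varphi)\subseteq\cF_+^3$.
\end{proof}

\subsection{Two vector variables}\label{subsec:two}

Let $n!$ be invertible, and take the generator $g=[x_1^{qn-1}x_2]$. Modulo the ideal of $K[V^m]$ generated by the $e_i$ we have
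$$\xi_j^{qn}\equiv0,\qquad\xi_j^{q(n-1)}\equiv\pm\prod_{l\neq j}\xi_l^q,$$
and hence $(\xi_i\xi_j)^{q(n-1)}\equiv0$ for $i\neq j$. So every term of $g^2$ lies in this ideal, and averaging over $G(n,q)$ gives $g^2\in\sum_ie_iR$. By Lemma~\ref{lemma:square} there is a minimal relation of multidegree $(2qn-2,2,0,\ldots,0)$. Together with Theorem~\ref{thm:linear}, this shows that in characteristic zero
$$\beta(n,q,2)=2qn.$$
For $q=1$ and $n=3$, this relation has the bidegree $(4,2)$ found in \cite{domokos} and \cite{domokos-puskas}.

\subsection{The modular case}\label{subsec:modular}

Let $q=1$, and let $n$ be a power of the characteristic of $K$. Put $w=x_1\cdots x_m$ and $g=O_{\{w,\ldots,w\}}$, with $n-1$ copies of $w$. It is known that $g$ is indecomposable (see \cite{fleischmann} and \cite[Remark 5.4]{domokos}). Here is a proof in our terms.

The coefficient $\Theta(f)$ of $w^{n-1}$ in $f^{-1}x_1\,\partial f/\partial x_1$ is additive. For $f\in U$ we have $f^{-1}\equiv f^{n-1}$ modulo $(x_1^n,\ldots,x_m^n)$, so $\Theta$ has height at most $n$. It therefore defines a linear functional on $R_+/R_+^2$. Its value at $g$ is the coefficient of $h_w^{n-1}$ in $\Theta$, which is $\pm1$.

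Write $g=\sum_j\hat\xi_j\hat\eta_j$, where $\hat\xi_j=\prod_{l\neq j}\xi_l$ and $\hat\eta_j$ involves only the other vectors. We have $e_{n-1}=\sum_j\hat\xi_j$, and $e_n$ divides $\hat\xi_i\hat\xi_j$ for $i\neq j$. So $g^2-e_{n-1}\sum_j\hat\xi_j\hat\eta_j^2$ is an invariant divisible by $e_n$. By Lemma~\ref{lemma:square} there is a minimal relation of multidegree $(2n-2,\ldots,2n-2)$, and Theorem~\ref{thm:anychar} gives
$$\beta(n,1,m)=2m(n-1).$$

\subsection{A relation of degree greater than $2n$}

Let $q=1$ and let the characteristic be zero. For $f\in A_+$ with homogeneous components $f_1,f_2,\ldots$, let $H(f)$ be the resultant of $f_1,\ldots,f_m$. For $m=3$ this is the classical flecnode invariant of a surface. The resultant has degree $m!/j$ in $f_j$, and is unchanged when multiples of $f_1,\ldots,f_{j-1}$ are added to $f_j$ (see \cite[Chapter 13]{gkz}). So $H$ has degree $m\cdot m!$ and lies in $\cJ_k$, where $k=m!\,(1+\frac12+\cdots+\frac1m)$. For $m=5$ we have $k=274$, and Lemma~\ref{lemma:source} yields
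$$\beta(273,1,5)\geq600>2\cdot273.$$

\end{document}
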